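# Erdős–Szekeres products with dense exponents and a zero of high order at 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $1\le n\le N$ let $f(n,N)$ be the least possible maximum modulus on the unit circle of
$$P(z)=\prod_{j=1}^n(1-z^{a_j}),\qquad 1\le a_1<a_2<\cdots<a_n\le N .$$
Bourgain and Chang proved that $f(n,N)$ grows exponentially when $n/N$ is close to $1$, and that it does not when $n/N$ is about $1/2$. We show that the critical density is exactly $1/2$. At every smaller positive density we prove that $f(n,N)\ge\exp(N^c)$, where $c>0$ depends only on the density. We also obtain a superpolynomial lower bound when $N$ is any fixed power of $n$.

## 1. Notation

A polynomial with a zero of high order at $1$ must have large degree or large coefficients. Borwein, Erdélyi, and Kós [B-99] and Erdélyi [E-16] made this precise for complex coefficients. For example, if the degree is at most $d$ and the constant term is, in modulus, at least $L\le 1/2$ times the $\ell_p$ norm of the other coefficients, then the order of the zero is at most $13\sqrt{d\log(1/L)}+4$.

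The Diophantine questions behind these estimates, notably the Prouhet–Tarry–Escott problem, concern integer coefficients. The basic integer polynomials with $n$ zeros at $1$ are the products $\prod_{j=1}^n(1-z^{a_j})$. If the exponents are distinct, the degree is at least $n(n+1)/2$, and the estimate above says nothing about the size of the product.

Erdős and Szekeres [E-59] asked how small such a product can be on the unit circle, and proved the lower bound $\sqrt{2n}$. With repeated exponents allowed, upper bounds were found by Atkinson [A-61], Odlyzko [O-82], and others. Belov and Konyagin [B-96] reached $\exp(C\log^4 n)$.

For a finite nonempty set $A\subset\mathbb N$ let
$$P_A(z):=\prod_{a\in A}(1-z^a),\qquad K(A):=\log\max_{|z|=1}|P_A(z)| .$$
For $1\le n\le N$ let $f(n,N)$ be the minimum of $e^{K(A)}$ over all $A\subset\{1,\dots,N\}$ with $|A|=n$.

The closest earlier work is that of Bourgain and Chang [B-18]. They found an absolute constant $\tau>0$ such that $K(A)>\tau n$ whenever $n>(1-\tau)N$. They also constructed sets of density about $1/2$ with $K(A)\le N^{1/2+o(1)}$. For densities below $1-\tau$, the published lower bounds for $f(n,N)$ known to us are only powers of $n$.

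The problem is related to Chowla's cosine problem, for which Ruzsa [R-04] proved the bound $\exp(c\sqrt{\log n})$, and Bedert [B-25] and Jin, Milojević, Tomon, and Zhang [J-25] proved polynomial bounds. These results do not transfer directly. Indeed, $-\log|P_A(e^{it})|$ is the sum of $j^{-1}\sum_{a\in A}\cos(jat)$ over all $j\ge1$, and a very negative term can be offset by the others.

In this paper we determine the densities at which $f(n,N)$ grows exponentially, and we prove stretched exponential growth at all other positive densities. We do not prove $K(A)\ge |A|^c$ for arbitrarily sparse sets, and we do not determine the best exponent at densities up to $1/2$. Nor do we settle the question from [B-99] of the maximal order of vanishing at $1$ for coefficients in $\{-1,0,1\}$.

Throughout, $c,C,C_1,C_2$ are positive absolute constants, and $c$ and $C$ may change from line to line. We write $e(x):=e^{2\pi ix}$. The functions of Möbius and Euler are $\mu$ and $\varphi$, and
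$$s(m):=\sum_{j\mid m,\ j\ge1}\frac1j,\qquad m\in\mathbb Z\setminus\{0\}.$$

For a finitely supported $g:\mathbb Z\to\mathbb C$ let $\widehat g(\theta):=\sum_m g(m)e(m\theta)$. We call $g$ *positive definite* if $\widehat g\ge0$, and we say that $G$ *dominates* $g$ if $|\widehat g|\le\widehat G$. Products of positive definite functions are positive definite, and the sum of the values of such a function is nonnegative. For $R\in\mathbb N$ the function $\Delta_R(m):=\max\{1-|m|/R,0\}$ is positive definite.

## 2. New Results

**Theorem 2.1.** *For every $\varepsilon>0$ there is a $c(\varepsilon)>0$ such that*
$$f(n,N)\ge\exp(c(\varepsilon)N)\qquad\text{whenever}\qquad (1/2+\varepsilon)N\le n\le N .$$

**Theorem 2.2.** *There is an absolute constant $c>0$ such that, for all $1\le n\le N$,*
$$\log f(n,N)\ge\frac{c}{\log(2N)}\,N^{c/(B\log^8(2B))},\qquad B:=\log(3N/n).$$
*In particular, for every $\delta>0$ there is a $c(\delta)>0$ such that $f(n,N)\ge\exp(N^{c(\delta)})$ whenever $n\ge\delta N$ and $N$ is large in terms of $\delta$.*

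**Theorem 2.3.** *There is an absolute constant $c>0$ such that*
$$\log f(n,N)\ge\exp\left(\frac{c\sqrt{\log n}}{(\log\log N)^2}\right)$$
*whenever $n$ is sufficiently large, $N\ge n$, and $\log\log N\le(\log n)^{1/12}$.*

The constant $1/2$ in Theorem 2.1 cannot be lowered. This follows from the next statement, which is essentially the construction of [B-18] with a weaker logarithmic factor. We include its short proof.

**Proposition 2.4.** *If $1\le n\le N/2$, then $\log f(n,N)\le C\sqrt N(\log N)^{3/2}$.*

Thus, for fixed $\delta\in(0,1]$ and $n=\lfloor\delta N\rfloor$, the quantity $\log f(n,N)$ has order $N$ if $\delta>1/2$. If $\delta\le1/2$, it lies between $N^{c(\delta)}$ and $N^{1/2+o(1)}$.

The degree of $P_A$ is at most $N^2$, so its largest coefficient has modulus at least $e^{K(A)}/(N^2+1)$. Hence the theorems bound the coefficients from below as well.

## 3. Lemmas

The lemmas are stated here and proved in Section 4. Fix a nonempty set $A\subset\{1,\dots,N\}$, and put $n:=|A|$ and $K:=K(A)$. Since $P_A$ has at least two nonzero integer coefficients, $K\ge\frac12\log2$.

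Let $\chi$ be the indicator function of $S:=A\cup(-A)$. Define
$$\gamma(0):=2K,\qquad \gamma(m):=\sum_{j\mid m,\ j\ge1}\frac{\chi(m/j)}{j},\quad m\ne0 .$$
For $j\in\mathbb N$ let $\gamma_j(m):=\gamma(m/j)$ if $j\mid m$, and $\gamma_j(m):=0$ otherwise.

**Lemma 3.1.** *If $V$ is finitely supported and positive definite, then so is $\gamma_jV$ for every $j\in\mathbb N$.*

**Lemma 3.2.** *There is an even function $G\ge0$ that dominates $\chi$, vanishes for $|m|\ge4N$, and satisfies*
$$G(m)\ge1\quad(|m|\le2N),\qquad G(m)\le5s(m)^2\quad(m\ne0),\qquad 2\le G(0)\le CK\log(2N).$$

From now on $G$ is this function, and $\kappa:=G(0)$. The next estimate is classical.

**Lemma 3.3.** *For all $q,X\in\mathbb N$ we have $\sum_{m=1}^Xs(m)^q\le X(C\log(q+1))^q$.*

The following two lemmas are the main step towards Theorems 2.2 and 2.3. The idea of multiplying positive definite functions in order to compare $\chi(m+a)$ with $\chi(m-a)$ is taken from [B-25]. There $\chi$ itself is almost positive definite, and the identity $\chi^2=\chi$ is used. We have only the majorant $G$, so we use high powers instead, in the spirit of Welch's inequalities [W-74].

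**Lemma 3.4.** *Let $a\in\mathbb Z$, let $t\ge2$ be an integer, and let $d_a(m):=\chi(a+m)-\chi(a-m)$. Then $G^{t-1}(4G^2-t\,d_a^2)$ is positive definite.*

**Lemma 3.5.** *Let $F\ge0$ be a nonzero, finitely supported, positive definite function. Let $t\ge2$ be an integer, let $j\ge1$ be odd, and put*
$$T:=j(t-1),\qquad Z:=\sum_mF(m)G(m)^T,\qquad \pi:=FG^T/Z .$$
*Then $\pi$ is a positive definite probability distribution on $\mathbb Z$. For every $a\in\mathbb Z$ the set $E_a:=\{m:\chi(a+m)\ne\chi(a-m)\}$ satisfies*
$$\pi(E_a)\le2\,(8/t)^j\sum_m\pi(m)G(m)^{2j}.$$

The proof of the next lemma uses the test function that McGehee, Pigno, and Smith [M-81] constructed to prove Littlewood's conjecture.

**Lemma 3.6.** *Let $U\subset\mathbb Z$ be finite, and let $H$ be a real function that dominates $1_U$. Let $\pi$ be a finitely supported, positive definite probability distribution. Suppose that $b,r\in\mathbb N$ satisfy*
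$$|U|\ge4^rb,\qquad \sum_m\pi(m)\,|U\triangle(U+2m)|\le b .$$
*Then $\sum_m\pi(m)H(2m)\ge(r-4)/16$.*

The following is a form of the Balog–Szemerédi–Gowers argument; compare [G-98] and [S-05].

**Lemma 3.7.** *Let $0<\eta\le1/2$. There are $h\in\mathbb Z$ and $Y\subset U:=S\cap(S+h)$ such that*
$$|U\setminus Y|\le\eta|U|,\qquad |Y|\ge\frac{n}{2\kappa^2},\qquad |Y+Y-Y|\le D^3|Y|,\qquad D:=2^{10}\kappa^{12}\eta^{-2}.$$

The last lemma is the main step towards Theorem 2.1. For positive definite $u$ its conclusion is the classical inequality of Boas and Kac [B-45]. We need it under a weaker hypothesis. A function $g\in L^\infty(\mathbb R)$ is *of positive type* if $\int g\psi\ge0$ for every $\psi=\omega*\widetilde\omega$, where $\omega$ is continuous with compact support and $\widetilde\omega(x):=\overline{\omega(-x)}$.

**Lemma 3.8.** *Let $u:\mathbb R\to[0,1]$ be measurable and even, and let it vanish outside $[-1,1]$. If*
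$$g(x):=\sum_{j=1}^\infty j^{-2}u(x/j)$$
*is of positive type, then $\int u\le1$.*

## 4. Proofs of the Lemmas

**Proof of Lemma 3.1.** Let $0<\rho<1$. Expanding the logarithm and using the maximum principle, we get
$$v_\rho(\theta):=\sum_m\gamma(m)\rho^{|m|}e(m\theta)=2K-2\log|P_A(\rho e(\theta))|\ge0 .$$
The transform of $\rho^{|m|/j}\gamma_j(m)V(m)$ is the convolution of $v_\rho(j\theta)$ with $\widehat V$, so it is nonnegative. Now let $\rho\to1$. $\square$

**Proof of Lemma 3.2.** Möbius inversion gives
$$\chi(m)=\sum_{j\ge1}\frac{\mu(j)}{j}\gamma_j(m),\qquad m\ne0 .$$
The function $V:=2\Delta_{2N}-\Delta_N$ equals $1$ for $|m|\le N$ and vanishes for $|m|\ge2N$. Therefore
$$\chi=V\sum_{j\le2N}\frac{\mu(j)}{j}\gamma_j-\Big(2K\sum_{j\le2N}\frac{\mu(j)}j\Big)1_{\{0\}} .$$
Put $\lambda:=\sum_{j\le2N}1/j$, and define
$$G:=(2\Delta_{2N}+\Delta_N)\sum_{j\le2N}\frac{\gamma_j}{j}+2K\lambda\,1_{\{0\}}+2\Delta_{4N}.$$
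By Lemma 3.1 each of $\Delta_{2N}\gamma_j$ and $\Delta_N\gamma_j$ is positive definite. Hence $G$ dominates $\chi$.

All terms of $G$ are nonnegative, and the last one is at least $1$ for $|m|\le2N$. If $m\ne0$ and $j\mid m$, then $\gamma(m/j)\le s(m/j)\le s(m)$. Hence $G(m)\le3s(m)^2+2\le5s(m)^2$ for $m\neq0$. Finally, $G(0)=8K\lambda+2$. $\square$

**Proof of Lemma 3.3.** We have $s(m)\le\prod_{p\mid m}(1-1/p)^{-1}$. By Mertens' theorem, the primes $p\le2q$ contribute a factor of at most $C\log(q+1)$. For $p>2q$ we have $(1-1/p)^{-q}\le1+2q/p$. Expanding the product over these primes, we obtain
$$\sum_{m=1}^X\ \prod_{p\mid m,\ p>2q}\Big(1+\frac{2q}p\Big)\le X\prod_{p>2q}\Big(1+\frac{2q}{p^2}\Big)\le 3X .\qquad\square$$

**Proof of Lemma 3.4.** Define
$$\sigma(\theta):=\frac{2\sin(2\pi a\theta)\,\widehat\chi(\theta)}{\widehat G(\theta)}$$
where $\widehat G(\theta)>0$, and $\sigma(\theta):=0$ elsewhere. This function is real, and $|\sigma|\le2$. Since $\chi$ is even,
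$$\int_0^1\sigma(\theta)\widehat G(\theta)e(-m\theta)\,d\theta=i\,(\chi(m+a)-\chi(m-a))=i\,d_a(m).$$
The square of $\sum_{k=0}^t\sigma(\theta_k)$ is nonnegative, so
$$W(\theta_0,\dots,\theta_t):=\Big(4(t+1)+\sum_{k\ne l}\sigma(\theta_k)\sigma(\theta_l)\Big)\prod_{k=0}^t\widehat G(\theta_k)\ge0 .$$
The inner sum has $(t+1)t$ terms. Consequently
$$\int_{[0,1]^{t+1}}W\,e\big(-m(\theta_0+\dots+\theta_t)\big)\,d\theta_0\cdots d\theta_t=(t+1)\,G(m)^{t-1}\big(4G(m)^2-t\,d_a(m)^2\big).$$
So the right-hand side is the sequence of Fourier coefficients of a nonnegative measure on the circle. It has finite support, and hence it is positive definite. $\square$

**Proof of Lemma 3.5.** We have $Z\ge F(0)G(0)^T>0$, and $\pi$ is a product of positive definite functions. Multiply $F$ by the $j$th power of the function in Lemma 3.4, and sum over $m$. This gives
$$\sum_m\pi(m)\big(4G(m)^2-t\,d_a(m)^2\big)^j\ge0 .$$
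Let $E':=\{m\in E_a:8G(m)^2\le t\}$. On $E'$ we have $d_a^2=1$, so the expression in parentheses is at most $-t/2$. Elsewhere it is at most $4G(m)^2$. Since $j$ is odd, it follows that
$$\pi(E')\le\sum_m\pi(m)\big(8G(m)^2/t\big)^j .$$
By Markov's inequality the same sum bounds $\pi(\{m:8G(m)^2>t\})$. Adding the two bounds proves the lemma. $\square$

**Proof of Lemma 3.6.** Let $g(x):=\sum_m\pi(m)1_U(x-2m)$. By convexity, $\sum_x|g(x)-1_U(x)|^2\le b$. Also $\widehat g(\theta)=\widehat{1_U}(\theta)\widehat\pi(2\theta)$ and $\widehat\pi\ge0$. Hence
$$\|\widehat g\|_1\le\int_0^1\widehat H(\theta)\widehat\pi(2\theta)\,d\theta=\sum_m\pi(m)H(2m). \tag{4.1}$$

Let $U_0$ consist of the $b$ smallest elements of $U$, let $U_1$ consist of the next $4b$, and so on, with $|U_k|=4^kb$ for $0\le k<r$. Put
$$f_k:=\widehat{1_{U_k}}/|U_k|,\qquad\text{so that}\qquad |f_k|\le1,\quad \|f_k\|_2=2^{-k}b^{-1/2}.$$
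Write $|f_k|=\sum_l\alpha_le(l\theta)$, and set $h_k:=\alpha_0+2\sum_{l<0}\alpha_le(l\theta)$. Then $\operatorname{Re}h_k=|f_k|$ and $\|h_k\|_2\le\sqrt2\,\|f_k\|_2$. Define
$$w_k:=\exp\Big(-\frac14\sum_{k<l<r}h_l\Big),\qquad \Phi:=\sum_{k=0}^{r-1}f_kw_k .$$
Each $w_k$ satisfies $|w_k|\le1$. It is the boundary function of a bounded analytic function outside the unit disk, so it has no positive frequencies.

Since $x\le8(1-e^{-x/4})$ on $[0,1]$, we have
$$|\Phi|\le8\sum_{k=0}^{r-1}\big(1-e^{-|f_k|/4}\big)\prod_{k<l<r}e^{-|f_l|/4}\le8,$$
because the sum telescopes. Also $\|\Phi\|_2\le2b^{-1/2}$.

The inequality $|e^{-z}-1|\le|z|$ for $\operatorname{Re}z\ge0$ gives
$$\|f_k(w_k-1)\|_2\le\frac{\sqrt2}4\,|U_k|^{-1/2}.$$
The frequencies of $f_k(w_k-1)$ do not exceed $\max U_k$, and at most $\frac43|U_k|$ elements of $U$ lie in that range. By the Cauchy–Schwarz inequality,
$$\operatorname{Re}\int_0^1f_kw_k\,\overline{\widehat{1_U}}\,d\theta\ge1-\frac{\sqrt2}4\sqrt{\frac43}\ge\frac12 .$$
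Summing over $k$ and using Parseval's formula, we conclude that
$$8\|\widehat g\|_1\ge\Big|\int_0^1\Phi\,\overline{\widehat g}\,d\theta\Big|\ge\frac r2-\|\Phi\|_2\sqrt b\ge\frac r2-2 .$$
Together with (4.1), this proves the lemma. $\square$

**Proof of Lemma 3.7.** Put $M:=|S|=2n$, $S_h:=S\cap(S+h)$, and $R(h):=|S_h|$. We have $\|\widehat\chi\|_1\le\int_0^1\widehat G=\kappa$. Hölder's inequality therefore gives
$$\sum_hR(h)^2=\|\widehat\chi\|_4^4\ge M^3/\kappa^2 .$$
Choose $h$ at random with probability $R(h)/M^2$. The mean of $|S_h|$ is at least $M/\kappa^2$, so the mean of $|S_h|^2$ is at least $M^2/\kappa^4$.

Call an ordered pair $(x,y)\in S^2$ *bad* if $R(x-y)<\tau:=\eta M/(8\kappa^4)$. Exactly $R(x-y)$ values of $h$ put both $x$ and $y$ in $S_h$, and each has probability at most $1/M$. So the number $\beta(h)$ of bad pairs in $S_h^2$ has mean at most $\tau M$. Hence some $h$ satisfies
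$$|S_h|^2-\frac4\eta\,\beta(h)\ge\frac{M^2}{2\kappa^4}.$$
For $U:=S_h$ this gives $|U|\ge M/(2\kappa^2)$ and $\beta(h)\le\eta|U|^2/4$.

Let $Y$ be the set of $x\in U$ for which $(x,z)$ is bad for at most $|U|/4$ elements $z\in U$. Then $|U\setminus Y|\le\eta|U|$, and so $|Y|\ge M/(4\kappa^2)$.

If $x,y\in Y$, then for at least $|U|/2$ elements $z\in U$ neither $(x,z)$ nor $(y,z)$ is bad. Thus $x-y=(x-z)-(y-z)$ has at least $\tau^2|U|/2$ representations as $(x_1-x_2)-(x_3-x_4)$ with all $x_k\in S$. It follows that
$$|Y-Y|\le\frac{2M^4}{\tau^2|U|}\le2^8\kappa^{10}\eta^{-2}M\le D|Y| .$$
The Plünnecke–Ruzsa inequality [T-06] states that $|X+X'|\le D|X|$ implies $|kX'-lX'|\le D^{k+l}|X|$. Applying it with $X=Y$ and $X'=-Y$ finishes the proof. $\square$

**Proof of Lemma 3.8.** A bounded function of positive type agrees almost everywhere with the Fourier transform of a finite nonnegative measure. This is a standard form of Bochner's theorem; see [F-95, Chapters 3 and 4]. So $g(x)=\int e(-xy)\,d\nu(y)$ almost everywhere, for such a measure $\nu$.

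By Möbius inversion,
$$u(x)=\sum_{j\ge1}\mu(j)j^{-2}g(x/j).$$
Hence $u$ agrees almost everywhere with the transform of a finite signed measure. Since $u$ is integrable, that measure is $\widehat u(y)\,dy$, where $\widehat u(y):=\int u(x)e(xy)\,dx$. Thus the real even function $\widehat u$ is integrable, and after a change on a null set we may assume that $u$ is continuous.

Substituting $u(x/j)=j\int\widehat u(jy)e(-xy)\,dy$ into the definition of $g$ identifies the density of $\nu$. We obtain
$$w(y):=\sum_{j\ge1}\frac{\widehat u(jy)}j\ge0\qquad\text{for almost every }y . \tag{4.2}$$
Moreover,
$$\int_{1/2}^1\sum_{k\ge1}|\widehat u(k\theta)|\,d\theta=\int_0^\infty|\widehat u(y)|\sum_{y\le k\le2y}\frac1k\,dy\le2\|\widehat u\|_1 .$$
So for almost every $\theta\in(1/2,1)$ the series $\sum_k\widehat u(k\theta)$ converges absolutely, and $w(l\theta)\ge0$ for every $l\in\mathbb N$.

Fix such a $\theta$. The identity $\sum_{l\mid k}\varphi(l)=k$ gives
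$$\sum_{k\ge1}\widehat u(k\theta)=\sum_{l\ge1}\frac{\varphi(l)}{l}\,w(l\theta)\ge0 .$$
The same identity, applied with absolute values, justifies the rearrangement.

The continuous function $\sum_{k\in\mathbb Z}u(x+k/\theta)$ has period $1/\theta$ and absolutely summable Fourier coefficients $\theta\,\widehat u(k\theta)$. Its value at $0$ is $u(0)$, because $1/\theta>1$. Therefore
$$1\ge u(0)=\theta\sum_{k\in\mathbb Z}\widehat u(k\theta)\ge\theta\,\widehat u(0)=\theta\int u .$$
Letting $\theta\to1$ through admissible values proves the lemma. $\square$

## 5. Proofs of the Theorems

**Proof of Theorem 2.1.** Suppose that the statement fails for some $\varepsilon>0$. Then there is a sequence of sets $A\subset\{1,\dots,N\}$ with
$$|A|\ge(1/2+\varepsilon)N,\qquad K(A)/N\to0 .$$
Since $K(A)\ge\frac12\log2$, we have $N\to\infty$ along this sequence.

Consider the measures that put mass $\chi(m)/N$ at the points $m/N$. After passing to a subsequence, they converge weakly to a measure on $[-1,1]$ that is bounded by Lebesgue measure. Its density $u$ is even, takes values in $[0,1]$, and satisfies $\int u\ge1+2\varepsilon$.

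Let $\psi=\omega*\widetilde\omega$ with $\omega$ continuous and compactly supported. The sequence $m\mapsto\psi(m/N)$ is finitely supported and positive definite. By Lemma 3.1,
$$0\le\frac1N\sum_m\gamma(m)\psi\Big(\frac mN\Big)=\frac{2K}N\psi(0)+\sum_{j\ge1}\frac1{jN}\sum_m\chi(m)\psi\Big(\frac{jm}N\Big).$$
The first term on the right tends to $0$. The $j$th term of the series tends to $j^{-2}\int u(x/j)\psi(x)\,dx$. It is also bounded by $j^{-2}$ times a constant depending only on $\psi$, since $\chi(0)=0$ and $\psi$ has compact support.

By dominated convergence, $\sum_jj^{-2}u(x/j)$ is of positive type. Lemma 3.8 now gives $\int u\le1$, a contradiction. $\square$

**Proof of Theorem 2.2.** Let $A\subset\{1,\dots,N\}$ have $n$ elements. With a large absolute constant $C_2$, put
$$\Lambda:=(C_2\log(2B))^4,\qquad t:=\lceil16\Lambda^2\rceil,\qquad r:=\lceil48\Lambda\rceil+5 .$$
Let $j$ be the least odd integer with $j\ge2r+3+\log_2(N/n)$, and put $T:=j(t-1)$.

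Since $B>1$ and $\log^4(2B)\le CB$, we have $T+1\le C\,C_2^{12}B^3$. So, for any given absolute constant $C_1$, we can fix $C_2$ so large that
$$(C_1\log(T+1))^4\le\Lambda. \tag{5.1}$$
The constant $C_1$ is specified in (5.2) below, and does not depend on $C_2$. Once $C_2$ is fixed, $T\le CB\log^8(2B)$. By the last inequality of Lemma 3.2, it is enough to prove that $\kappa^{2T}>N$.

Suppose that $\kappa^{2T}\le N$. Let $\pi$ be given by Lemma 3.5 with $F:=\Delta_{2N}$. It is supported on $|m|<2N$, and $Z\ge\sum_mF(m)=2N$.

Define $Q(0):=\kappa$ and $Q(m):=5s(m)^2$ for $m\ne0$, so that $G\le Q$. Lemma 3.3 gives
$$\sum_m\pi(m)Q(m)^T\le\frac1{2N}\sum_{|m|<2N}Q(m)^{2T}\le(C_1\log(T+1))^{4T}. \tag{5.2}$$
By (5.1) and Hölder's inequality,
$$\sum_m\pi(m)Q(m)^q\le\Lambda^q,\qquad 0<q\le T. \tag{5.3}$$

Take $q=2j$ in (5.3). Lemma 3.5 then gives
$$\pi(E_a)\le2(8\Lambda^2/t)^j\le2^{1-j}\qquad\text{for every }a\in\mathbb Z .$$
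If $|a|\ge3N$, then $\pi(E_a)=0$. For each $m$, the number of $a$ with $m\in E_a$ is $|S\triangle(S+2m)|$. Hence
$$\sum_m\pi(m)\,|S\triangle(S+2m)|=\sum_a\pi(E_a)\le12N2^{-j}.$$

Put $b:=\lceil12N2^{-j}\rceil$. Since $N\ge\kappa^{2T}\ge2^j$, we have $b\le13N2^{-j}$. The choice of $j$ then gives $4^rb\le13n/8\le|S|$. Lemma 3.6, with $U:=S$ and $H:=G$, yields
$$\sum_m\pi(m)G(2m)\ge\frac{r-4}{16}>3\Lambda .$$
On the other hand, $s(2m)\le\frac32s(m)$ for $m\neq0$, so $G(2m)\le\frac94Q(m)$ for all $m$. By (5.3) with $q=1$, the same sum is at most $\frac94\Lambda$. This contradiction proves the theorem. $\square$

**Proof of Theorem 2.3.** Let $A\subset\{1,\dots,N\}$ have $n$ elements. We use the classical bound $s(m)\le C\log\log N$ for $0<|m|\le4N$. Together with Lemma 3.2, it gives a number $\Lambda=C(\log\log N)^2\ge1$ such that $G(m)\le\Lambda$ for all $m\ne0$. Put
$$t:=\lceil16\Lambda^2\rceil,\qquad r:=\lceil32\Lambda^2\rceil+5,\qquad\eta:=4^{-r-1}.$$
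Take $h,U,Y,D$ from Lemma 3.7. Let $j$ be the least odd integer with $2^j\ge16D^3/\eta$, and put $T:=j(t-1)$. Then $j\le C(\Lambda^2+\log\kappa)$. We claim that
$$\kappa^{T+2j}>|Y| . \tag{5.4}$$

Suppose not. Apply Lemma 3.5 with
$$F(m):=|\{(x,y)\in Y^2:x-y=m\}| .$$
The resulting distribution $\pi$ is supported on $Y-Y\subset[-2N,2N]$. Thus $Z\ge|Y|^2$ and $\pi(0)\le\kappa^T/|Y|$. It follows that
$$\sum_m\pi(m)G(m)^{2j}\le2\Lambda^{2j},\qquad\sum_m\pi(m)G(2m)^2\le2\Lambda^2 . \tag{5.5}$$
By Lemma 3.5 and the first of these inequalities, $\pi(E_a)\le4\cdot2^{-j}$ for every $a$.

Let $x\in Y$ and $m\in Y-Y$, and suppose that $x+2m\notin U$. Both $x$ and $x-h$ belong to $S$, while at least one of $x+2m$ and $x-h+2m$ does not. So $m\in E_a\cup E_{a-h}$, where $a:=x+m\in Y+Y-Y$. Since $|U\triangle(U+2m)|$ is twice the number of $x\in U$ with $x+2m\notin U$, we obtain
$$\begin{aligned}\sum_m\pi(m)\,|U\triangle(U+2m)|&\le2|U\setminus Y|+2\sum_{a\in Y+Y-Y}\big(\pi(E_a)+\pi(E_{a-h})\big)\\&\le2\eta|U|+16\cdot2^{-j}D^3|Y|\le3\eta|U| .\end{aligned}$$

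Put $b:=\lceil3\eta|U|\rceil$. We have $|U|\ge|Y|\ge\kappa^{T+2j}\ge2^j\ge1/\eta$. Hence $b\le4\eta|U|$, that is, $4^rb\le|U|$.

The function $1_U(x)=\chi(x)\chi(x-h)$ is dominated by $G^2$, because $|\widehat{1_U}|\le|\widehat\chi|*|\widehat\chi|\le\widehat G*\widehat G$. So Lemma 3.6 gives
$$\sum_m\pi(m)G(2m)^2\ge\frac{r-4}{16}>2\Lambda^2 .$$
This contradicts (5.5), and (5.4) follows.

Since $|Y|\ge n/(2\kappa^2)$ and $\kappa\ge2$, inequality (5.4) implies that
$$\log n\le C\Lambda^2(\Lambda^2+\log\kappa)\log\kappa .$$
Our assumption on $N$ gives $\Lambda^3\le C\sqrt{\log n}$. Therefore
$$\log\kappa\ge c\min\Big\{\frac{\sqrt{\log n}}{\Lambda},\frac{\log n}{\Lambda^4}\Big\}\ge\frac{c\sqrt{\log n}}{(\log\log N)^2}.$$
The right-hand side is at least $c(\log n)^{1/3}$. By Lemma 3.2, $\log\kappa-\log K\le C+(\log n)^{1/12}$. The theorem follows for large $n$. $\square$

**Proof of Proposition 2.4.** Select each $a\in\{1,\dots,N\}$ independently with probability $p_a:=(2n/N)(1-a/N)$. The Fejér kernel is nonnegative, so
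$$\sum_ap_a\cos(2\pi a\theta)\ge-\tfrac12,\qquad \sum_ap_a=n-n/N .$$
Apply Hoeffding's inequality at the points $k/N^2$, and use the trivial bound on the derivative between them. This gives a selection whose cosine sum differs from its mean by at most $C\sqrt{N\log N}$ for every $\theta$, including $\theta=0$.

After adding or deleting at most $C\sqrt{N\log N}$ elements, we obtain a set $A$ with $|A|=n$ and
$$\sum_{a\in A}\cos(2\pi a\theta)\ge-C\sqrt{N\log N}\qquad\text{for all }\theta .$$

We finish as in [O-82]. Put $\rho:=1-1/N$. On the unit circle, $|1-z|\le\frac2{1+\rho}|1-\rho z|$. Hence
$$\log|P_A(e(\theta))|\le n\log\frac2{1+\rho}-\sum_{j\ge1}\frac{\rho^j}j\sum_{a\in A}\cos(2\pi ja\theta)\le1+C\sqrt{N\log N}\,\log N .\qquad\square$$

## References

[A-61] F. V. Atkinson, *On a problem of Erdős and Szekeres*, Canad. Math. Bull. 4 (1961), 7–12.

[B-25] B. Bedert, *Polynomial bounds for the Chowla cosine problem*, arXiv:2509.05260.

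[B-96] A. S. Belov and S. V. Konyagin, *An estimate of the free term of a non-negative trigonometric polynomial with integer coefficients*, Izv. Math. 60 (1996), 1123–1182.

[B-45] R. P. Boas and M. Kac, *Inequalities for Fourier transforms of positive functions*, Duke Math. J. 12 (1945), 189–206.

[B-99] P. Borwein, T. Erdélyi, and G. Kós, *Littlewood-type problems on $[0,1]$*, Proc. London Math. Soc. 79 (1999), 22–46.

[B-18] J. Bourgain and M.-C. Chang, *On a paper of Erdős and Szekeres*, J. Anal. Math. 136 (2018), 253–271.

[E-16] T. Erdélyi, *Coppersmith–Rivlin type inequalities and the order of vanishing of polynomials at 1*, Acta Arith. 172 (2016), 271–284.

[E-59] P. Erdős and G. Szekeres, *On the product $\prod_{k=1}^n(1-z^{a_k})$*, Acad. Serbe Sci. Publ. Inst. Math. 13 (1959), 29–34.

[F-95] G. B. Folland, *A Course in Abstract Harmonic Analysis*, CRC Press, 1995.

[G-98] W. T. Gowers, *A new proof of Szemerédi's theorem for arithmetic progressions of length four*, Geom. Funct. Anal. 8 (1998), 529–551.

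[J-25] Z. Jin, A. Milojević, I. Tomon, and S. Zhang, *From small eigenvalues to large cuts, and Chowla's cosine problem*, arXiv:2509.03490.

[M-81] O. C. McGehee, L. Pigno, and B. Smith, *Hardy's inequality and the $L^1$ norm of exponential sums*, Ann. of Math. 113 (1981), 613–618.

[O-82] A. M. Odlyzko, *Minima of cosine sums and maxima of polynomials on the unit circle*, J. London Math. Soc. 26 (1982), 412–420.

[R-04] I. Z. Ruzsa, *Negative values of cosine sums*, Acta Arith. 111 (2004), 179–186.

[S-05] B. Sudakov, E. Szemerédi, and V. H. Vu, *On a question of Erdős and Moser*, Duke Math. J. 129 (2005), 129–155.

[T-06] T. Tao and V. H. Vu, *Additive Combinatorics*, Cambridge University Press, 2006.

[W-74] L. R. Welch, *Lower bounds on the maximum cross correlation of signals*, IEEE Trans. Inform. Theory 20 (1974), 397–399.
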